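\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eorb}{e_{\rm orb}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\hvol}{\widehat{\operatorname{vol}}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}
\title{Local orbifold Euler numbers of log canonical surface pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent Let $(X,D)$ be a log canonical pair, where $X$ is a normal complex surface and $D$ is a $\Q$-divisor, and let $x$ be a point of $X$. We show that Langer's local orbifold Euler number of $(X,D)$ at $x$ is one quarter of the normalized volume if the pair is klt at $x$, and is zero otherwise. This proves a conjecture of de Borbon--Spotti and C.~Li. It follows that the local terms in Langer's Bogomolov--Miyaoka--Yau inequality are rational numbers determined by the resolution graph, and that they detect the log canonical threshold, as Langer expected.
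\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $X$ be a normal algebraic surface over $\mathbb{C}$, let $x\in X$, and let $D=\sum a_iD_i$ be a $\Q$-divisor with $0\le a_i\le 1$. In local questions we shrink $X$ freely, so that $X$ is affine and both $X$ and $\Supp D$ are smooth away from $x$. Let $f:Z\to X$ be a log resolution which is an isomorphism over $X\setminus\{x\}$ and for which $E:=f^{-1}(x)_{\rm red}$ is a curve. Set $\Delta:=f_*^{-1}D+E$. On a suitable finite cover $h:W\to Z$, the $1$-forms with logarithmic poles along the $\Q$-divisor $\Delta$ form a vector bundle $\cF$ of rank two. This bundle has a local second Chern class $c_2(\cF)$, defined through the growth of the cohomology of its symmetric powers near $h^{-1}(E)$; see sections 2.1 and 2.2. The \emph{local orbifold Euler number} of Langer \cite{La} is
$$
\eorb(x;X,D):=-\frac{c_2(\cF)}{\deg h}.
$$
If $(X,D)$ is Kawamata log terminal (klt) at $x$, its \emph{normalized volume} \cite{Li1} is
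$$
\hvol(x;X,D):=\inf_v\; A_{X,D}(v)^2\,\vol(v).
$$
Here $v$ runs over the real valuations centered at $x$, $A_{X,D}(v)$ is the log discrepancy, and $\vol(v)=\lim_{k\to\infty}2k^{-2}\dim\cO_{X,x}/\{\varphi:v(\varphi)\ge k\}$. For a pair which is log canonical (lc) but not klt at $x$ we set $\hvol(x;X,D):=0$.

\medskip
\noindent Langer introduced $\eorb$, building on Wahl's local Chern classes \cite{Wa}, in order to extend the Bogomolov--Miyaoka--Yau inequality to boundaries with arbitrary rational coefficients. His Theorem 0.1 says that if $X$ is projective, $(X,D)$ is lc and a multiple of $K_X+D$ is effective, then
\begin{equation}\label{eq:bmy}
\frac{(K_X+D)^2}{3}\le e_{\rm top}(X)-\sum a_i\,e_{\rm top}\big(D_i\setminus\Sing(X,D)\big)+\sum_{x\in\Sing(X,D)}\big(\eorb(x;X,D)-1\big).
\end{equation}
The local terms are hard to compute. They are defined by a lower limit, and for general pairs they depend on the analytic type and not only on the resolution graph (\cite{La}, Corollary 6.3). Langer showed that they vanish for lc pairs on non-quotient singularities, and he computed them for lc pairs with ``at most fractional boundary'' and for certain ordinary curve singularities. For a general lc pair on a smooth surface he obtained the bound
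\begin{equation}\label{eq:mult}
\eorb(x;X,D)\le \big(1-\tfrac12\operatorname{mult}_xD\big)^2 .
\end{equation}

\medskip
\noindent In their work on conical K\"ahler--Einstein metrics, de Borbon and Spotti \cite{BS} proposed that these numbers are the volume densities of the metrics, and hence are given by normalized volumes. C.~Li combined this with an expectation of Langer into the conjecture that
$$
\eorb(x;X,D)=\tfrac14\,\hvol(x;X,D)\qquad\text{for every lc surface pair}
$$
(\cite{Li2}, Conjecture 1.5). He proved it for log Fano cones and log Calabi--Yau cones, that is, when the pair carries a good $\mathbb{C}^*$-action. In this paper we prove the conjecture in general. We begin with the pairs that are not klt.

\begin{theorem}\label{thm:lc}
Let $(X,D)$ be lc but not klt at $x$. Then $\eorb(x;X,D)=0$.
\end{theorem}

\noindent The bundle $\cF$ is usually unstable on the exceptional curves. The main step of the proof is to replace it by a subsheaf $\cV$ that has the same local second Chern class and is semistable on all of them. We construct $\cV$ from a logarithmic form $ds/s$, where $s$ is a local equation of a multiple of the reduced boundary of a partial resolution. Semistability makes the cohomology of the normalized symmetric powers of $\cV$ negligible, with or without supports in the exceptional curve.

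\medskip
\noindent To state the result for klt pairs, recall that a \emph{Koll\'ar component} is a curve $S$ on a normal surface $Y$, with a projective birational morphism $\rho:Y\to X$, such that $\rho$ is an isomorphism over $X\setminus\{x\}$, $\rho^{-1}(x)=S$ is irreducible, and $(Y,S+\rho_*^{-1}D)$ is purely log terminal (plt). Then $S\cong\mathbb{P}^1$, and adjunction gives
$$
(K_Y+S+\rho_*^{-1}D)|_S=K_S+\Delta_S,\qquad \Delta_S=\sum\delta_jp_j,\quad 0\le\delta_j<1 .
$$
We call $S$ \emph{balanced} if $\delta_j\le\sum_{k\ne j}\delta_k$ for all $j$. This is equivalent to the K-semistability of $(S,\Delta_S)$; see \cite{Li2}, section 1.

\begin{theorem}\label{thm:klt}
Let $(X,D)$ be klt at $x$. Then a balanced Koll\'ar component exists, and for any such component $S$
$$
\eorb(x;X,D)=-\tfrac14\,A_{X,D}(S)^2\,(S\cdot S)=\tfrac14\,\hvol(x;X,D).
$$
\end{theorem}

\noindent For a cone, Li showed that $\cF$ is the pull-back of a canonical extension bundle on the base. He proved that this extension is semistable, generalizing a theorem of Tian \cite{Ti}, and then applied a formula of Wahl and Langer for pulled-back bundles (\cite{La}, Theorem 1.10). He suggested approaching the general case by degeneration. We work instead on the given singularity. We show that the restriction of $\cV$ to $S$ is the same canonical extension, however singular the boundary is at its points on $S$. No $\mathbb{C}^*$-action is then needed to compute $c_2$.

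\medskip
\noindent The two theorems show that the dependence on the analytic type found by Langer occurs only for pairs that are not lc.

\begin{corollary}\label{cor:graph}
If $(X,D)$ is lc at $x$, then $\eorb(x;X,D)$ is a rational number, and it is determined by the weighted dual graph of any log resolution.
\end{corollary}

\noindent The weighted dual graph records the genera, self-intersections and incidences of the exceptional curves, and the position and coefficient of each branch of $f_*^{-1}D$. In the next corollary, part i) confirms an expectation stated in the introduction of \cite{La}. Part ii) answers the question of semicontinuity (\cite{La}, Problem 7.10) for klt families.

\begin{corollary}\label{cor:lct}
{\rm i)} Let $X$ be klt at $x$, and let $D$ be an effective $\Q$-divisor through $x$ with log canonical threshold $c$ at $x$. Then $c$ is the smallest rational number $\alpha\ge0$ for which $\eorb(x;X,\alpha D)=0$.

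\smallskip
\noindent {\rm ii)} In a $\Q$-Gorenstein flat family of two-dimensional klt singularities over a normal base, in the sense of \cite{BL}, the function $\eorb$ is lower semicontinuous in the Zariski topology.
\end{corollary}

\noindent Finally, the local terms of \eqref{eq:bmy} become $\frac14\hvol(x;X,D)-1$. This is the form of the inequality predicted in \cite{BS}. It improves on the use of \eqref{eq:mult}, whose right-hand side is $\frac14A_{X,D}(v)^2\vol(v)$ for the single valuation $v=\operatorname{mult}_x$.

\medskip
\noindent Section 2 contains the definitions and a method for computing local Chern classes. In section 3 we construct $\cV$ and prove Theorem 1.1. Theorem 1.2 is proved in section 4 and the corollaries in section 5. In section 6 we compute $\eorb$ for every plane branch, up to its log canonical threshold.

\section{Preliminaries}

\subsection{Local Chern classes}
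Let $g:W\to X'$ be a resolution of a normal affine surface which is an isomorphism outside one point $x'$. Assume that $\Sigma:=g^{-1}(x')_{\rm red}$ is a curve with smooth components $C_i$. For a vector bundle $\cG$ on $W$, let $c_1(\cG)$ be the unique $\Q$-divisor supported on $\Sigma$ with $c_1(\cG)\cdot C_i=\deg\cG|_{C_i}$ for all $i$. Following Wahl \cite{Wa}, set
$$
\chi_\Sigma(\cG):=\dim\frac{H^0(W\setminus\Sigma,\cG)}{H^0(W,\cG)}+\dim H^1(W,\cG).
$$
For a bundle $\cF$ of rank two we write $\cF_n:=\Sym^{2n}\cF\otimes(\det\cF)^{-n}$, and define (\cite{La}, Definition 1.3)
\begin{equation}\label{eq:c2}
c_2(\cF):=\frac14\,c_1(\cF)^2+\frac34\,\liminf_{n\to\infty}\frac{\chi_\Sigma(\cF_n)}{n^3}.
\end{equation}

\medskip
\noindent Suppose that $\cG'\subset\cG$ are vector bundles which agree outside $\Sigma$. Since $H^2(W,\cG')=0$, the long exact cohomology sequence gives
\begin{equation}\label{eq:diff}
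\chi_\Sigma(\cG')-\chi_\Sigma(\cG)=\chi(\cG/\cG'),
\end{equation}
where the right-hand side is the ordinary Euler characteristic of a sheaf with proper support.

\subsection{The orbifold cotangent bundle}
Let $f:Z\to X$ and $\Delta$ be as in the introduction. By Kawamata's covering lemma (\cite{Laz}, Proposition 4.1.12) there is a finite cover $h:W\to Z$ such that $W$ is smooth, $h^{-1}(\Supp\Delta)$ has simple normal crossings, and the pull-back of each component of $\Delta$ is divisible by a prescribed integer. We always take this integer to clear the denominators of all $\Q$-divisors in use.

\medskip
\noindent Near a point of $Z$ choose coordinates with $\Delta=b_1\{z_1=0\}+b_2\{z_2=0\}$. We write $z_i^{b}$ for a local equation on $W$ of the divisor $b\,h^*\{z_i=0\}$, and we omit $h^*$ from the notation for sections of $h^*\Omega^1_Z$. The bundle $\cF\subset h^*\Omega^1_Z(\log\lceil\Delta\rceil)$ is the one with local basis
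$$
z_1^{-b_1}dz_1,\qquad z_2^{-b_2}dz_2 .
$$
Its determinant is $\cO_W(h^*(K_Z+\Delta))$.

\medskip
\noindent Let $W\to X'\to X$ be the Stein factorization, and let $\Sigma=h^{-1}(E)$. The surface $X'$ may have several points over $x$. In that case $c_2(\cF)$ and $c_1(\cF)^2$ denote the sums over these points, and the results of sections 2.3 and 2.4 are applied at each point separately. The number $\eorb(x;X,D)=-c_2(\cF)/\deg h$ does not depend on $f$ or $h$ (\cite{La}, Definition 3.1 and 3.2). The numbering in \cite{La} and \cite{Li2} is that of the arXiv versions.

\subsection{Local cohomology along the exceptional curve}
We return to the setting of section 2.1. Fix an effective divisor $H$ with support $\Sigma$ such that $H\cdot C_i<0$ for all $i$. The exact sequence of cohomology with support in $\Sigma$,
$$
H^0(W,\cG)\to H^0(W\setminus\Sigma,\cG)\to H^1_\Sigma(W,\cG),
$$
bounds the first term of $\chi_\Sigma(\cG)$ by $\dim H^1_\Sigma(W,\cG)$. We have $H^1_\Sigma(W,\cG)=\varinjlim_k H^0(kH,\cG(kH))$. By Serre duality on the curves $kH$ and the theorem on formal functions, this space is dual to $H^1(W,\cG^\vee\otimes K_W)$. Hence
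\begin{equation}\label{eq:dual}
0\le\chi_\Sigma(\cG)\le h^1(W,\cG)+h^1(W,\cG^\vee\otimes K_W).
\end{equation}

\begin{lemma}\label{lem:small}
Let $\cV$ be a bundle of rank two on $W$ whose restriction to every $C_i$ is semistable. Then $\chi_\Sigma(\cV_n)=O(n)$.
\end{lemma}

\noindent{\it Proof.} The bundle $\cV_n$ has rank $2n+1$. In characteristic zero symmetric powers of a semistable bundle on a curve are semistable, so $\cV_n|_{C_i}$ is semistable of degree zero. The same holds for its dual. By \eqref{eq:dual} it suffices to prove the following. For a fixed line bundle $L$, and any bundle $\cG$ of rank $r$ which is semistable of degree zero on every $C_i$, the number $h^1(W,\cG\otimes L)/r$ is bounded by a constant independent of $\cG$.

\smallskip
\noindent Choose divisors $0=H_0<H_1<\dots<H_N=H$ such that each difference $H_{l+1}-H_l$ is one component $C_{i(l)}$. Filtering the sheaves $\cO_{kH}$ and using the theorem on formal functions, we get
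\begin{equation}\label{eq:sum}
h^1(W,\cG\otimes L)\le\sum_{j\ge0}\sum_{l=0}^{N-1}h^1\big(C_{i(l)},\,\cG\otimes L(-jH-H_l)\big).
\end{equation}
Let $\mathcal{H}$ be a semistable bundle of rank $r$ and slope $\sigma$ on a curve of genus $\gamma$, and let $p$ be a point of the curve. If $k\ge0$ is an integer with $\sigma+k>2\gamma-2$, then $H^1(\mathcal{H}(kp))=0$, and so $h^1(\mathcal{H})\le kr$. The slopes that occur in \eqref{eq:sum} do not depend on $\cG$, and they tend to $+\infty$ with $j$. Hence only a fixed finite set of terms can be non-zero, and each of these is at most a constant times $r$. \hfill Q.E.D.

\subsection{A modification that preserves $c_2$}
The next proposition is our substitute for the formula of Wahl and Langer for cones.

\begin{proposition}\label{prop:mod}
Let $\cF$ be a bundle of rank two on $W$, let $M=\det\cF$, and let $B\ge0$ be a divisor supported on $\Sigma$. Suppose that on a neighborhood $U$ of $\Supp B$ there is an exact sequence
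$$
0\to\cO_U\to\cF|_U\to M|_U\to0,
$$
and let $\cV$ be the kernel of $\cF\to M|_B$. Assume that

\smallskip
\noindent {\rm a)} $\det\cV=M(-B)$ has degree zero on every component of $B$;

\noindent {\rm b)} $\cV|_{C_i}$ is semistable for every $i$.

\smallskip
\noindent Then
$$
\chi_\Sigma(\cF_n)=-\frac{n(n+1)(2n+1)}{6}\,B^2+O(n)\qquad\text{and}\qquad c_2(\cF)=\frac14\,c_1(\cV)^2 .
$$
\end{proposition}

\noindent{\it Proof.} On $U$ the sheaf $\cV$ is an extension of $M(-B)$ by $\cO_U$, so it is locally free. Set $\cG:=\cF_n(-nB)$. Then $\cG\subset\cF_n$, and the inclusion $\cF(-B)\subset\cV$ gives $\cG\subset\cV_n$. The subbundle $\cO_U$ induces filtrations by subbundles on $\cF_n$, $\cV_n$ and $\cG$ over $U$. These filtrations agree outside $B$, and their graded pieces are
$$
M^k,\qquad M^k(-kB),\qquad M^k(-nB)\qquad(-n\le k\le n)
$$
respectively. Thus $\cF_n/\cG$ is filtered with quotients $M^k|_{nB}$, and $\cV_n/\cG$ is filtered with quotients $M^k(-kB)|_{(n-k)B}$.

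\smallskip
\noindent For a line bundle $L$ and $j\ge0$, Riemann--Roch gives $\chi(L|_{jB})=jL\cdot B-\frac12\,jB\cdot(jB+K_W)$. Hence
$$
\chi\big(M^k|_{nB}\big)-\chi\big(M^k(-kB)|_{(n-k)B}\big)=k^2\Big(M\cdot B-\frac{B^2}{2}\Big)-\frac k2\,K_W\cdot B .
$$
By a) we have $M\cdot B=B^2$. Summing over $k$ and using \eqref{eq:diff} twice, we obtain
$$
\chi_\Sigma(\cV_n)-\chi_\Sigma(\cF_n)=\chi(\cF_n/\cG)-\chi(\cV_n/\cG)=\frac{n(n+1)(2n+1)}{6}\,B^2 .
$$
The first formula now follows from b) and Lemma \ref{lem:small}. Also $c_1(\cF)=c_1(\cV)+B$, and $c_1(\cV)\cdot B=0$ by a). So \eqref{eq:c2} gives
$$
c_2(\cF)=\frac14\big(c_1(\cV)^2+B^2\big)-\frac34\cdot\frac{B^2}{3}=\frac14\,c_1(\cV)^2 .
$$
\hfill Q.E.D.

\section{Proof of Theorem 1.1}

\subsection{Admissible models}
Let $\rho:Y\to X$ be a projective birational morphism from a normal surface which is an isomorphism over $X\setminus\{x\}$. The identity is allowed. Let $\Delta_Y$ be the sum of $\rho_*^{-1}D$ and the $\rho$-exceptional curves, and set $S:=\lfloor\Delta_Y\rfloor$. We call $Y$ \emph{admissible} if $(Y,\Delta_Y)$ is divisorial log terminal (dlt) and $\rho^{-1}(x)\subset S$. A dlt surface is $\Q$-factorial (\cite{KM}, Proposition 4.11), so we can fix an integer $l>0$ such that $lS$ is Cartier.

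\medskip
\noindent Given an admissible model, choose the log resolution $f:Z\to X$ so that it factors through a morphism $\mu:Z\to Y$. Then $\Delta$ is the sum of $\mu_*^{-1}\Delta_Y$ and the $\mu$-exceptional curves, and
\begin{equation}\label{eq:R}
K_Z+\Delta=\mu^*(K_Y+\Delta_Y)+R .
\end{equation}
Here $R$ is a $\mu$-exceptional $\Q$-divisor. Its coefficients are log discrepancies of $(Y,\Delta_Y)$, so $R\ge0$. Choose $h:W\to Z$ as in section 2.2, with $B:=h^*R$ integral. Let $T\subset\rho^{-1}(x)$ be the finite set of images of the $\mu$-exceptional curves.

\subsection{The modified cotangent bundle}
Let $s$ be a local equation of $lS$ at a point $y\in\rho^{-1}(x)$. We regard it also as a function on $Z$, where its divisor is $l\mu^*S$. This divisor is supported on $\lfloor\Delta\rfloor$. It contains every component of $E$, because all of them map into $S$.

\medskip
\noindent Let $z\in\mu^{-1}(y)$. Choose coordinates at $z$ with $\{z_1=0\}\subset E$ and $\Delta=\{z_1=0\}+b\{z_2=0\}$. Then $s=u\,z_1^pz_2^q$, where $u$ is a unit, $p>0$, $q\ge0$, and $q=0$ unless $b=1$. Thus
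$$
\frac{ds}{s}=\Big(p+\frac{z_1}{u}\frac{\partial u}{\partial z_1}\Big)\frac{dz_1}{z_1}+\Big(\frac{q}{z_2}+\frac1u\frac{\partial u}{\partial z_2}\Big)dz_2 .
$$
This is a section of $\cF$, and its first coefficient is a unit. Therefore
\begin{equation}\label{eq:basis}
\frac{ds}{s},\quad z_2^{-b}dz_2\qquad\text{is a basis of $\cF$ near $h^{-1}(z)$.}
\end{equation}

\medskip
\noindent Since $Y$ is quasi-projective, there is one rational function $s_0$ that is a local equation of $lS$ at all points of $T$. By \eqref{eq:basis}, $ds_0/s_0$ is a nowhere vanishing section of $\cF$ on a neighborhood $U$ of $(\mu h)^{-1}(T)$, and this set contains $\Supp B$. We obtain an exact sequence
$$
0\to\cO_U\xrightarrow{\;ds_0/s_0\;}\cF|_U\to\det\cF|_U\to0 .
$$
As in Proposition \ref{prop:mod}, we let $\cV$ be the kernel of $\cF\to(\det\cF)|_B$. By \eqref{eq:R},
\begin{equation}\label{eq:det}
\deg\cV|_C=(\mu h)^*(K_Y+\Delta_Y)\cdot C\qquad\text{for every component $C$ of $\Sigma$.}
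\end{equation}

\begin{lemma}\label{lem:res}
For every component $C$ of $\Sigma$ there is a surjection $\cV|_C\to\cO_C$. In particular, $\cV|_C$ is semistable if its degree is zero.
\end{lemma}

\noindent{\it Proof.} We have $\cV\subset\cF\subset h^*\Omega^1_Z(\log\lceil\Delta\rceil)$. The residue along the curve $h(C)\subset E$ therefore defines a map $\cV|_C\to\cO_C$. Near each point of $C$ the sheaf $\cV$ contains a section $ds/s$, with $s$ a local equation of $lS$. Indeed, over $T$ we can take $s=s_0$, and elsewhere $\cV=\cF$. The residue of $ds/s$ is the order of $s$ along $h(C)$, which is a positive integer. So the map is onto. If $\deg\cV|_C=0$, then $\cV|_C$ is an extension of two line bundles of degree zero, and hence is semistable. \hfill Q.E.D.

\begin{proposition}\label{prop:main}
Let $Y$ be admissible. Suppose that $\cV|_C$ is semistable for every component $C$ of $\Sigma$ on which its degree is not zero. Then
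$$
\eorb(x;X,D)=-\frac{c_1(\cV)^2}{4\deg h}.
$$
\end{proposition}

\noindent{\it Proof.} The components of $B$ are contracted by $\mu h$, so \eqref{eq:det} gives condition a) of Proposition \ref{prop:mod}. Condition b) follows from the hypothesis and Lemma \ref{lem:res}. \hfill Q.E.D.

\subsection{Proof of Theorem 1.1}
Let $\rho:Y\to X$ be a dlt modification of the lc pair $(X,D)$ (\cite{Ko}, Theorem 1.34). This means that $(Y,\Delta_Y)$ is dlt and
$$
K_Y+\Delta_Y=\rho^*(K_X+D).
$$
It is an isomorphism over $X\setminus\{x\}$, since no divisor of log discrepancy zero is centered at a closed point there.

\medskip
\noindent If $\rho^{-1}(x)$ is a curve, it is contained in $\lfloor\Delta_Y\rfloor$ by definition. Otherwise $(X,D)$ is dlt but not klt at $x$, and then $x\in\lfloor D\rfloor$ (\cite{KM}, Proposition 2.41). So $Y$ is admissible in both cases. By \eqref{eq:det}, $\cV$ has degree zero on every component of $\Sigma$. Hence $c_1(\cV)=0$, and Proposition \ref{prop:main} gives $\eorb(x;X,D)=0$. \hfill Q.E.D.

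\section{Proof of Theorem 1.2}

\noindent In this section $(X,D)$ is klt at $x$. If $S\subset Y$ is a Koll\'ar component, then $Y$ is admissible and $\lfloor\Delta_Y\rfloor=S$. With $A:=A_{X,D}(S)>0$ we have
\begin{equation}\label{eq:A}
K_Y+\Delta_Y=\rho^*(K_X+D)+A\,S .
\end{equation}
Restricting to $S$ gives $\delta:=\sum\delta_j=2+A\,(S\cdot S)<2$.

\subsection{The restriction of $\cV$ to a Koll\'ar component}
We identify $S$ with its strict transform $\tilde S\subset Z$. There is a residue sequence
$$
0\to\Omega^1_S\to\Omega^1_Z(\log\tilde S)|_{\tilde S}\to\cO_S\to0 .
$$
Let $s_\lambda$ be local equations of $lS$ on open sets of $Y$ that cover $S$. The restriction $\eta_\lambda$ of $ds_\lambda/s_\lambda$ to $\tilde S$ is a rational section of the middle term, with residue $l$. It may have poles where $\tilde S$ meets $\mu$-exceptional curves. However, the difference
$$
\eta_\lambda-\eta_\nu=d\log\big((s_\lambda/s_\nu)|_S\big)
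$$
is a regular section of $\Omega^1_S$ on the overlap. The sheaves $\Omega^1_S+\cO_S\,\eta_\lambda$ therefore glue to a bundle $J$ of rank two on $S$. It does not depend on the choice of the $s_\lambda$, and it fits in an exact sequence
\begin{equation}\label{eq:J}
0\to\Omega^1_S\to J\to\cO_S\to0 .
\end{equation}
Up to a non-zero factor, the class of this extension is the Chern class of $\cO_Y(lS)|_S$ in $H^1(S,\Omega^1_S)$. It is not zero, because $S\cdot S<0$. Since $S\cong\mathbb{P}^1$, it follows that $J\cong\cO(-1)\oplus\cO(-1)$.

\medskip
\noindent Let $\pi:C\to S$ be a finite map from a smooth connected curve, with $\pi^*\Delta_S$ integral. Inside the sheaf of rational sections of $\pi^*J$ we define
$$
J_\pi:=\pi^*J+\pi^*\Omega^1_S\otimes\cO_C(\pi^*\Delta_S).
$$
This is a bundle of rank two and degree $(\delta-2)\deg\pi$.

\begin{lemma}\label{lem:ident}
Let $C$ be a component of $\Sigma$ with $h(C)=\tilde S$, and let $\pi=h|_C$. Then $\cV|_C\cong J_\pi$.
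\end{lemma}

\noindent{\it Proof.} At the generic point of $C$ we have $\cV=\cF=h^*\Omega^1_Z(\log\tilde S)$. So $\cV|_C$ and $J_\pi$ are subsheaves of the same sheaf of rational sections, and we can compare local bases.

\smallskip
\noindent Let $p\in\tilde S$. Choose coordinates at $p$ with
$$
\tilde S=\{z_1=0\},\qquad\Delta=\{z_1=0\}+b\{z_2=0\},\qquad R=r\{z_2=0\}.
$$
By \eqref{eq:R} and the definition of the different (\cite{Ko}, section 4.1), $\Delta_S=(\Delta-\tilde S-R)|_{\tilde S}$. Its coefficient at $p$ is therefore $b-r$, and this number is non-negative.

\smallskip
\noindent Let $s$ be a local equation of $lS$ at $\mu(p)$, with $s=s_0$ if $\mu(p)\in T$. By \eqref{eq:basis} and the definition of $\cV$, the sections
$$
\frac{ds}{s},\qquad z_2^{\,r}\cdot z_2^{-b}dz_2=z_2^{-(b-r)}dz_2
$$
form a basis of $\cV$ near $h^{-1}(p)$. On $C$ the first restricts to one of the sections $\eta_\lambda$. The second restricts to a generator of $\pi^*\Omega^1_S\otimes\cO_C(\pi^*\Delta_S)$. These two sections form a basis of $J_\pi$. \hfill Q.E.D.

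\subsection{Semistability of the canonical extension}
The following lemma is the one-dimensional case of Theorem 1.3 of \cite{Li2}, which is proved there with K\"ahler--Einstein metrics. For curves there is a short algebraic proof.

\begin{lemma}\label{lem:ss}
If $S$ is balanced, then $J_\pi$ is semistable.
\end{lemma}

\noindent{\it Proof.} The construction of $J_\pi$ commutes with further finite pull-back, and a bundle with a semistable pull-back is semistable. So we may assume that $\pi$ is Galois. Let $d=\deg\pi$. The slope of $J_\pi$ is $d(-1+\delta/2)$, and the hypothesis says that $\delta_j\le\delta/2$ for all $j$.

\smallskip
\noindent Suppose that $J_\pi$ is unstable. Its destabilizing line subbundle $N$ is unique, hence invariant under the Galois group. So $N$ is the saturation in $J_\pi$ of $\pi^*N_0$, for a line subbundle $N_0\subset J$.

\smallskip
\noindent Near $p_j$ let $\omega$ be a generator of $\Omega^1_S$, and let $\varphi\,\eta_\lambda+\psi\,\omega$ be a generator of $N_0$. At a point over $p_j$ the bundle $J_\pi$ has the basis $\eta_\lambda$, $t^{-1}\omega$, where $t$ is a local equation of $\delta_j\pi^*p_j$. If $\varphi(p_j)\neq0$, then $\pi^*N_0$ is already saturated there. In all cases the length of $N/\pi^*N_0$ at that point is at most the order of $t$. Hence
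$$
\frac{\deg N}{d}\le\deg N_0+\sum_{j\in I}\delta_j,
$$
where $I$ is the set of indices $j$ such that the composite $N_0\to J\to\cO_S$ vanishes at $p_j$.

\smallskip
\noindent Since $J\cong\cO(-1)^{\oplus2}$, we have $\deg N_0\le-1$. We distinguish two cases.

\smallskip
\noindent{\it Case I: $\deg N_0=-1$.} Then $N_0\ne\Omega^1_S$, so the composite is a non-zero map $\cO(-1)\to\cO$. It has exactly one zero. Thus $\deg N/d\le-1+\delta/2$.

\smallskip
\noindent{\it Case II: $\deg N_0\le-2$.} Then $\deg N/d\le-2+\delta<-1+\delta/2$, because $\delta<2$.

\smallskip
\noindent In neither case is $N$ destabilizing. This is a contradiction. \hfill Q.E.D.

\subsection{Existence of a balanced component}
We use the following results on normalized volumes, which hold in every dimension.

\begin{theorem}[Blum \cite{Bl}, Xu \cite{Xu}, Li--Xu \cite{LX1}]\label{thm:cited}
Let $x\in(X,D)$ be a klt singularity over $\mathbb{C}$.

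\smallskip
\noindent {\rm i)} The infimum that defines $\hvol(x;X,D)$ is attained, and every minimizing valuation is quasi-monomial.

\smallskip
\noindent {\rm ii)} If $\ord_S$ is a minimizer, for a prime divisor $S$ over $x$, then $S$ is a Koll\'ar component and $(S,\Delta_S)$ is K-semistable.
\end{theorem}

\noindent See also section 3 of the survey \cite{Zh}. It remains to see that some minimizer is divisorial. This is known for surfaces with rational coefficients (compare \cite{LX2}). We include a proof, whose formulas we need again in section 5.

\medskip
\noindent Let $F$ be an exceptional curve on a resolution of $x\in X$. Let $F^\vee$ be the exceptional $\Q$-divisor with $F^\vee\cdot F=-1$ which is orthogonal to the other exceptional curves. Set $\theta(F):=-(F^\vee)^2$; this is also the coefficient of $F$ in $F^\vee$. The singularity $x\in X$ is rational, so the other exceptional curves can be contracted projectively. On the resulting surface the image $\bar F$ of $F$ is $\Q$-Cartier, $-\bar F$ is ample over $X$, and the pull-back of $\bar F$ is $F^\vee/\theta(F)$. Hence
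\begin{equation}\label{eq:vol}
\vol(\ord_F)=-\bar F\cdot\bar F=\frac1{\theta(F)} .
\end{equation}

\begin{lemma}\label{lem:div}
The infimum that defines $\hvol(x;X,D)$ is attained by a divisorial valuation.
\end{lemma}

\noindent{\it Proof.} Let $v$ be a minimizer which is not divisorial. By Theorem \ref{thm:cited}, on a suitable log resolution $v$ is monomial at the crossing point of two exceptional curves $F_1,F_2$. Its weights $w=(w_1,w_2)$ have irrational ratio. For $a=(a_1,a_2)\in\mathbb{R}_{>0}^2$ let $v_a$ be the monomial valuation at this point with weights $a$. Then $A_{X,D}(v_a)=\ell(a)$ is a linear form with rational coefficients. We claim that
$$
\vol(v_a)=\frac1{Q(a)},\qquad\text{where}\quad Q(a):=-(a_1F_1^\vee+a_2F_2^\vee)^2+a_1a_2 .
$$
If $a_1,a_2$ are coprime integers, then $v_a=\ord_F$ for the exceptional curve $F$ of a weighted blow-up $\nu$. We have $F^2=-1/(a_1a_2)$, and $F$ meets the strict transforms of $F_1$ and $F_2$ with intersection numbers $1/a_2$ and $1/a_1$. It follows that
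$$
F^\vee=\nu^*(a_1F_1^\vee+a_2F_2^\vee)+a_1a_2F,
$$
so $\theta(F)=Q(a)$. By \eqref{eq:vol} and homogeneity, the claim holds for all rational $a$. It then holds for all $a$, because $\vol(v_a)$ is non-increasing in each weight and $Q$ is continuous.

\smallskip
\noindent Thus $w$ is a critical point of $\ell^2/Q$. If $Q(\cdot,\cdot)$ denotes the bilinear form of $Q$, this says that the linear form $Q(w,\cdot)$ is a multiple of $\ell$. The vectors $a\in\mathbb{R}^2$ for which $Q(a,\cdot)$ is a multiple of $\ell$ form a subspace defined over $\Q$. This subspace contains $w$, so it is all of $\mathbb{R}^2$. Then $Q$ is a constant multiple of $\ell^2$, and $\ell^2/Q$ is constant. Hence every rational $a$ gives a divisorial minimizer. \hfill Q.E.D.

\subsection{Proof of Theorem 1.2}
Let $S$ be any balanced Koll\'ar component, and construct $\cV$ from the admissible model $Y\supset S$. By \eqref{eq:det}, $\cV$ has degree zero on the components of $\Sigma$ that are contracted by $\mu h$. The other components map onto $\tilde S$, and $\cV$ is semistable on them by Lemmas \ref{lem:ident} and \ref{lem:ss}. So Proposition \ref{prop:main} applies. By \eqref{eq:det} and \eqref{eq:A} we have $c_1(\cV)=A\,(\mu h)^*S$. Therefore
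\begin{equation}\label{eq:final}
\eorb(x;X,D)=-\tfrac14\,A^2\,(S\cdot S)=\tfrac14\,A^2\vol(\ord_S),
\end{equation}
where the second equality is \eqref{eq:vol}.

\medskip
\noindent By Lemma \ref{lem:div} there is a prime divisor $S$ over $x$ with $A_{X,D}(S)^2\vol(\ord_S)=\hvol(x;X,D)$. By Theorem \ref{thm:cited} it is a K-semistable Koll\'ar component, so it is balanced. Applying \eqref{eq:final} to this component gives $\eorb(x;X,D)=\frac14\hvol(x;X,D)$. \hfill Q.E.D.

\medskip
\noindent{\bf Remark 4.4.1.} In the setting of either theorem, Proposition \ref{prop:mod} shows that the lower limit in \eqref{eq:c2} is a limit. More precisely, with $R$ as in \eqref{eq:R},
$$
\chi_\Sigma(\cF_n)=-\deg h\cdot R^2\cdot\frac{n(n+1)(2n+1)}{6}+O(n).
$$

\section{Proofs of Corollaries 1.3 and 1.4}

\subsection{Proof of Corollary 1.3}
Rationality follows from Theorems 1.1 and 1.2. The log discrepancies $A_i$ of the exceptional curves $E_i\subset Z$ are the solution of the linear system
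$$
\Big(K_Z+\Delta-\sum_iA_iE_i\Big)\cdot E_j=0 .
$$
By adjunction, this system is determined by the weighted dual graph. So the graph tells us whether the pair is klt at $x$. If it is not, then $\eorb=0$. If it is, then Theorem 1.2, Lemma \ref{lem:div} and \eqref{eq:vol} give
$$
\eorb(x;X,D)=\min_F\frac{A_{X,D}(F)^2}{4\,\theta(F)},
$$
where $F$ runs over all prime divisors over $x$.

\medskip
\noindent Each $F$ appears on a surface obtained from $Z$ by finitely many point blow-ups. The numbers $A_{X,D}(F)$ and $\theta(F)$ are determined by the weighted dual graph of that surface. The effect of a blow-up on the graph depends only on which components of the boundary pass through its center, and the possible choices can be read from the graph. Hence the set of numbers over which we minimize depends only on the graph of $Z$. \hfill Q.E.D.

\subsection{Proof of Corollary 1.4}
i) For rational $0\le\alpha<c$ the pair $(X,\alpha D)$ is klt at $x$, so $\eorb(x;X,\alpha D)>0$ by Theorem 1.2. The number $c$ is rational, and $(X,cD)$ is lc but not klt at $x$. So $\eorb(x;X,cD)=0$ by Theorem 1.1.

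\smallskip
\noindent ii) The main theorem of Blum and Liu \cite{BL} states that $\hvol$ is lower semicontinuous in such families. The assertion follows from Theorem 1.2. \hfill Q.E.D.

\section{Examples}

\noindent Theorem 1.2 reduces the computation of $\eorb$ to finding one balanced Koll\'ar component. We carry this out for irreducible plane curve germs.

\medskip
\noindent{\it Example 1: Plane branches.} Let $\Gamma$ be an irreducible curve germ of multiplicity $m\ge2$ at a smooth point $x$. In suitable coordinates it is parametrized by $u=\tau^m$, $w=\tau^\beta+(\text{higher order terms})$, where $\beta>m$ and $m$ does not divide $\beta$. We claim that for rational $\alpha$
\begin{equation}\label{eq:branch}
\eorb(x;X,\alpha\Gamma)=
\begin{cases}
1-\alpha m, & 0\le\alpha\le\frac1m-\frac1\beta,\\[4pt]
\dfrac{m\beta}{4}\Big(\dfrac1m+\dfrac1\beta-\alpha\Big)^2, & \frac1m-\frac1\beta\le\alpha\le\frac1m+\frac1\beta .
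\end{cases}
\end{equation}
The two expressions agree at $\alpha=\frac1m-\frac1\beta$. Let $S$ be the exceptional curve of the weighted blow-up with coprime weights $(a,b)$ on $(u,w)$. Then $S\cdot S=-1/(ab)$. The surface $Y$ has cyclic quotient points of order $a$ and $b$, where $S$ meets the strict transforms of $\{w=0\}$ and $\{u=0\}$ respectively. By inversion of adjunction, $(Y,S+\alpha\rho_*^{-1}\Gamma)$ is plt along $S$ when all $\delta_j<1$. If moreover $A>0$, then $(X,\alpha\Gamma)$ is klt and $S$ is a Koll\'ar component.

\smallskip
\noindent For $\alpha<\frac1m-\frac1\beta$, choose $a/b=1-\alpha m$. Then $mb<\beta a$, so the initial form of the equation of $\Gamma$ is $w^m$. The coefficients of $\Delta_S$ are $1-(1-\alpha m)/a$ and $1-1/b$. They are equal, so $S$ is balanced. We have $A=a+b-\alpha mb=2a$, and Theorem 1.2 gives $\eorb=a/b=1-\alpha m$.

\smallskip
\noindent For $\frac1m-\frac1\beta\le\alpha<\frac1m+\frac1\beta$, let $\kappa=\gcd(m,\beta)$ and $(a,b)=(m/\kappa,\beta/\kappa)$. Then $2\le a<b$, and the initial form is $(w^a-u^b)^\kappa$. The coefficients of $\Delta_S$ are
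$$
1-\frac1a,\qquad 1-\frac1b,\qquad\alpha\kappa .
$$
Since $\frac1a-\frac1b\le\alpha\kappa<\frac1a+\frac1b\le\frac56$, the component is balanced. We have $A=a+b-\alpha\kappa ab>0$, and $A^2/(4ab)$ is the second expression in \eqref{eq:branch}. At $\alpha=\frac1m+\frac1\beta$ we have $A=0$ and the pair is lc, so Theorem 1.1 applies.

\medskip
\noindent For the curve $w^m=u^\beta$ with $\gcd(m,\beta)=1$, formula \eqref{eq:branch} follows from the results on cones in \cite{La} and \cite{Li2}. It now holds for every branch, and the higher Puiseux exponents play no role. For instance, the branch $(\tau^4,\tau^6+\tau^7)$ has $\eorb=6(\frac5{12}-\alpha)^2$ for $\frac1{12}\le\alpha\le\frac5{12}$.

\medskip
\noindent{\it Example 2: Cuspidal curves.} Let $X$ be a smooth projective surface. Let $\Gamma\subset X$ be an irreducible curve of geometric genus $\gamma$ whose singular points $P$ are all unibranch, with exponents $(m_P,\beta_P)$. Let $\alpha\in(0,1]$ be a rational number with $\alpha\le\frac1{m_P}+\frac1{\beta_P}$ for all $P$, and suppose that a multiple of $K_X+\alpha\Gamma$ is effective. If $e_P(\alpha)$ denotes the value \eqref{eq:branch} at $P$, then \eqref{eq:bmy} reads
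$$
(K_X+\alpha\Gamma)^2\le3\Big(c_2(X)+\alpha(2\gamma-2)+\sum_P\big(\alpha-1+e_P(\alpha)\big)\Big).
$$
Theorem 0.3 of \cite{La} is the same inequality with $(1-\alpha m_P/2)^2$ in place of $e_P(\alpha)$. The new local term is strictly smaller at every singular point. This is clear in the first range of \eqref{eq:branch}. In the second range the square roots of both terms are affine in $\alpha$, and the inequality is strict at both ends.

\end{document}
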